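\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\Oe}{\mathcal{O}_\epsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\tf}{\mathfrak{t}}

\begin{document}
\title{Subquadratic Jacobian Arithmetic\\ in Small Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Consider a curve of genus $g$, of any gonality, over a fixed finite field of characteristic $p$. We show that, after a polynomial-time precomputation, scalar multiplication in its Jacobian costs $O(g^{3/2+\epsilon})$ bit operations per bit of a full-size scalar. The same bound holds for an equality test, and for each step of any computation with a bounded number of registers. We assume that $p$ does not divide the class number $h$; otherwise the costs are multiplied by $(1+v_p(h))^2$. Principal ideals and Riemann--Roch spaces are handled in time almost linear in the size of the divisor, up to an additive term depending only on the curve. The proof replaces the reduction of a divisor class by its division by $p$, computed with the Cartier operator in a compressed model of the integral closure.
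\keywords{Function fields, Jacobians, Ideals, Riemann--Roch spaces, Cartier operator.}
\end{abstract}

\section{Introduction}

Let $k=\F_q$ be a finite field of characteristic $p$. Let $L$ be a function field with constant field $k$, genus $g\ge1$ and class number $h$, given by a plane equation. We write $\Jac$ for its group of divisor classes of degree zero.

Poteaux and Weimann \cite{PW24} gave fast algorithms for triangular bases of the integral closure and of its fractional ideals, as a step towards fast ideal arithmetic and fast Riemann--Roch computations. This paper addresses these two goals. There are two obstacles. First, a general curve has no map to the line of degree less than $g/2$, so a basis of a single ideal already has about $g^2$ coefficients. Second, a product of ideals has to be \emph{reduced} before it is used again, and each reduction is a new linear system of order about $g$. We show that both can be avoided in small characteristic.

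\paragraph{Model of computation.}
The prime $p$ is fixed, while $q$ and $g$ vary. We set
\[ n=g\log_2 q,\qquad \nu=v_p(h), \]
so that $h$ has $O(n)$ bits. Algorithms are Las Vegas, and costs are expected numbers of bit operations on a random access machine. We write $\Oe(T)$ for $O(T^{1+\epsilon})$, where $\epsilon>0$ is arbitrarily small and fixed in advance, and $\omega$ for an exponent of matrix multiplication. As in \cite{KM07}, all statements hold after a precomputation done once for the curve. It takes expected polynomial time.

\paragraph{Size of ideals.}
We fix a place $\infty$ of degree $\delta=O(\log 2g)$ prime to $p$, and denote by $B$ the ring of functions regular outside $\infty$. We let $\deg x=-v_\infty(x)$. For a nonzero ideal $I\subset B$, we put
\[ \ell(I)=\dim_k B/I,\qquad I_{\le m}=\{x\in I,\ \deg x\le m\}. \]
Elements of $B$ are stored as truncated Laurent expansions at $\infty$. An ideal \emph{of size $N$} is a list of $O(\log(N+g))$ generators of degree at most $N$. Every ideal $I$ can be given with size $\ell(I)+2g$.

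Dropping the place $\infty$ embeds $\Jac$, with index $\delta$, in the class group $\Cl$ of $B$. Every class contains an ideal of size $3g$. We call an ideal \emph{small} if its size is at most a bound $c_0=(1+\nu)\,\Oe(g)$, fixed in Section~\ref{sec:proofs}.

\paragraph{Arithmetic in the Jacobian.} The main theorem is the following.

\begin{theorem}\label{thm:main}
Suppose $p\nmid h$, and let $x_1,\dots,x_s\in\Jac$ be given by small ideals.
\begin{enumerate}
\item Given integers $0\le m_i<h$, a small ideal in the class $\sum_i m_ix_i$ can be computed at cost $\Oe(n\,(sn+n^{3/2}))$.
\item Regard the $x_i$ as the contents of $s$ registers. Any sequence of instructions $x_i\leftarrow x_j\pm x_l$ and of tests $x_i=x_j$, chosen adaptively, can be executed at cost $\Oe(s\,n^{3/2})$ per instruction or test. The content of a register can be output as a small ideal at cost $\Oe(n^{5/2})$.
\end{enumerate}
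For arbitrary $h$, the same holds with all costs multiplied by $(1+\nu)^2$.
\end{theorem}

For fixed $q$ and $p\nmid h$, a full-size scalar multiplication thus costs $\Oe(g^{5/2})$, against $\Oe(g^{\omega+1})$ with \cite{KM07}. When $s\ge\sqrt n$, the cost per scalar bit is almost linear. In item 2 the registers are stored up to a common known power of $p$, which is why the output has a separate cost. We do not claim a subquadratic bound for one isolated addition on every curve.

\paragraph{Principal ideals and Riemann--Roch spaces.}

\begin{theorem}\label{thm:pip}
Given an ideal of size $N$, one can decide whether it is principal, and if so compute a generator, at cost $(1+\nu)^2\,\Oe(N\log q+n^{3/2})$.
\end{theorem}

Any divisor can be written as $D=\dv I_1-\dv I_2+m\infty$ with $I_1,I_2\subset B$. We say that $D$ has size $N$ if $I_1,I_2$ have size $N$ and $|m|\le N$.

\begin{theorem}\label{thm:rr}
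Let $D$ be a divisor of size $N$. At cost $\Oe(N\log q+(1+\nu)n^\omega)$, one can compute $z\in L^\times$, elements $b_i\in B$ of degree $O(g)$ and integers $d_i$ such that the functions $z\,b_it^j$, $0\le j\le d_i$, form a basis of $\mathcal L(D)$. Here $t\in B$ is a fixed function.
\end{theorem}

The term in $N$ holds for every curve, and no power of the degree of the curve multiplies it.

\paragraph{The case of maximal curves.}
The exponent $3/2$ comes from one linear system, whose matrix depends only on the curve. When this system is easy, the method is almost linear. For maximal curves the power of $p$ can also be removed.

\begin{corollary}\label{cor:max}
Suppose that $L$ is maximal over $\F_q$. Addition, negation and equality test in $\Jac$, with small ideals as input and output, each cost $\Oe(g\log^3q)$. For Hermitian curves this is $\Oe(g)$.
\end{corollary}

\paragraph{Previous results.}
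Hess \cite{He02} computes Riemann--Roch spaces from integral bases by lattice reduction over $k[t]$; see \cite{Ba14,MJS26} for refinements. For a curve with a map of degree $d$ to the line, Junge \cite{Ju22} performs a group operation in $\Ot(d^{\omega-1}(g+d))$ field operations. For smooth plane curves, this and \cite{ACL20} give $\Ot(g^{(\omega+1)/2})$. For general curves, the best bound we know of is $O(g^{\omega+\epsilon})$, due to Khuri-Makdisi \cite{KM07}. It would remain quadratic even if $\omega=2$. Unlike ours, these bounds hold in any characteristic. Theorem~\ref{thm:main} does not rely on fast matrix multiplication.

\paragraph{Summary of our strategy.}
\begin{enumerate}
\item We describe $B$ by a bounded number of functions and equations, of total size $\Oe(n)$. A Bezoutian formula then gives all operations on ideals, except reduction, in almost linear time.
\item Instead of reducing an ideal $I$, we write $I=uI'^{\,p}$. The Cartier operator produces generators of $I'$ that are about $p$ times smaller than those of $I$. The only superlinear step is the solution of a fixed linear system.
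\item We keep track of the powers of $p$ introduced in this way. To recognise a principal ideal we divide $O(\log(N+g))$ times, which reveals the expansion of a generator.
\end{enumerate}

Several ingredients are classical. The link between logarithmic differentials and division by $p$ goes back to Cartier and Serre \cite{Ca57,Se58}, and Step 2 is an effective form of Cartier descent \cite[Section 5]{Ka70}. R\"uck \cite{Ru99} and Pag\`es \cite{Pa24} use this circle of ideas for other algorithmic purposes. Halving in place of doubling is known for elliptic curves \cite{Kn99}, and Step 3 imitates Montgomery's reduction \cite{Mo85}. The Bezoutian formula is the multivariate form of Euler's, see \cite{SS75}. Short random generating sets come from \cite{KM07}, and elimination by power projection follows \cite{Sh99,Vi23}. What appears to be new is the use of division by $p$ to control the size of ideals.

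\paragraph{Organisation of the paper.}
Section~\ref{sec:model} builds the compressed model, and Section~\ref{sec:ideals} derives the arithmetic of ideals. Section~\ref{sec:div} contains the division algorithm. The results above are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:ex} works out one division by hand.

\section{A compressed model of the integral closure}\label{sec:model}

\subsection{Generators and equations}

Let $\kappa=k(\gamma)$ be the residue field of $\infty$, and let $e\in\{2g+1,2g+2\}$ be prime to $p$. By Riemann--Roch, every leading term of degree at least $2g$ occurs in $B$. Pick $t\in B$ whose leading term is the $(-e)$-th power of a uniformiser. As $p\nmid e$, we have $t=\pi^{-e}$ for some uniformiser $\pi$.

Put $K=k(t)$ and $K_\infty=k((1/t))$. Then $L/K$ is separable of degree $d=e\delta$, the ring $B$ is the integral closure of $k[t]$, and $L_\infty=\kappa((\pi))=L\otimes_KK_\infty$. The trace to $K_\infty$ is
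\begin{equation}\label{eq:trace}
\Tr\Big(\sum_i x_i\pi^i\Big)=e\sum_{e\mid i}\Tr_{\kappa/k}(x_i)\,\pi^i .
\end{equation}
We write $B^\vee\supset B$ for the trace dual of $B$ and $\mathfrak D=(B^\vee)^{-1}$ for the different. The differentials regular outside $\infty$ form the module $\Omega=B^\vee dt$.

Fix an integer $r\ge2$, and let $E$ be the least integer with $E\ge\delta$ and $E^{r-1}\ge e$. Thus $E=O(g^{1/(r-1)})$ and $E^r=O(gE)$. Our estimates will lose factors $(N+g)^{O(1/r)}$ on inputs of size $N$. We choose $r$ large enough for these to be absorbed by $\Oe$, and treat it as a constant.

For $j<r$, choose $\xi_j\in B$ with leading term $\pi^{-e_j}$, where $e\le e_j<2e$ and $e_j\equiv E^{j-1}\bmod e$. Choose $\xi_r\in B$ with leading term $\gamma\pi^{-e}$. Consider the monomials in $\xi=(\xi_1,\dots,\xi_r)$ with exponents less than $E$. Up to powers of $t$, their leading terms include all $\gamma^b\pi^{-i}$ with $0\le b<\delta$ and $0\le i<e$. Hence these monomials span $L$ over $K$.

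\begin{proposition}\label{prop:eq}
Let $\mu=2rE$. There exist $F_1,\dots,F_r\in k[t,Y_1,\dots,Y_r]$, of total degree at most $\mu$ in $Y$ and degree at most $2\mu$ in $t$, such that
\[ F_i(\xi)=0,\qquad J:=\det(\partial F_i/\partial Y_j)(\xi)\ne0 .\]
\end{proposition}

\begin{proof}
Let $\mathfrak m$ be the kernel of the evaluation $K[Y]\to L$ at $\xi$. Polynomials of degree less than $rE$ map onto $L$. So each monomial of degree $rE$ reduces modulo $\mathfrak m$ to lower degree, and $\mathfrak m$ is generated in degree at most $rE$.

Let $V$ be the $k$-space of polynomials satisfying the degree bounds. If the claim fails, some nonzero $v\in L^r$ is orthogonal to the gradients at $\xi$ of all elements of $V\cap\mathfrak m$. Define
\[ \psi:K[Y]\to L[\varepsilon]/(\varepsilon^2),\qquad Y\mapsto\xi+\varepsilon v .\]
On $V$, the map $\psi$ has the same kernel as evaluation at $\xi$. Therefore
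\[ \dim_k\psi(V)\le\dim_kB_{\le4\mu e}\le4\mu d+1 .\]

Since $L/K$ is separable, the gradients of the generators of $\mathfrak m$ span $L^r$. So $\psi(F_0)$ is a nonzero multiple of $\varepsilon$ for some $F_0\in\mathfrak m$ of degree at most $rE$. It follows that the polynomials of degree at most $\mu$ map onto $L[\varepsilon]/(\varepsilon^2)$. Hence $2d$ monomials of degree at most $\mu$ have $K$-independent images. Multiplying them by $1,t,\dots,t^{2\mu}$ gives $\dim_k\psi(V)\ge2d(2\mu+1)$, a contradiction. \qed
\end{proof}

\subsection{Euler's formula}

Let $\Delta(Y,Z)=\det(\Delta_{ij})$, where
\[
\Delta_{ij}=\frac{F_i(Y_1,\dots,Y_j,Z_{j+1},\dots,Z_r)-F_i(Y_1,\dots,Y_{j-1},Z_j,\dots,Z_r)}{Y_j-Z_j}.
\]
For $x\in L_\infty$, put $G_x(Y)=\Tr(x\,\Delta(Y,\xi))\in K_\infty[Y]$. Let $[G_x]\in k[t,Y]$ be its polynomial part with respect to $t$. We define
\[ \Psi(x)=[G_x](\xi)\in B,\qquad c=4r\mu e+1=\Oe(g). \]

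\begin{lemma}\label{lem:euler}
The map $\Psi$ is $k$-linear and depends only on $x\bmod\pi^c$. We have $\deg(\Psi(x)-Jx)<c$ for all $x\in L_\infty$, and $\Psi(x)=Jx$ for $x\in B^\vee$.
\end{lemma}

\begin{proof}
We have $\sum_j\Delta_{ij}(Y_j-Z_j)=F_i(Y)-F_i(Z)$. So $\Delta(\xi,\xi')=0$ for every conjugate $\xi'\ne\xi$ of $\xi$ over $K$, while $\Delta(\xi,\xi)=J$. Summing over conjugates gives $G_x(\xi)=Jx$ for $x\in L$, and then for $x\in L_\infty$ by $K_\infty$-linearity.

The coefficients of $\Delta(Y,\xi)$ lie in $B$ and have degree less than $c$. Hence $G_x=[G_x]$ if $x\in B^\vee$, and $[G_x]=0$ if $\deg x\le-c$. Finally, $G_x-[G_x]$ has coefficients of negative degree and total degree at most $r\mu$ in $Y$. Its value at $\xi$ thus has degree less than $2er\mu<c$. \qed
\end{proof}

We store elements of $B^\vee$ modulo $\pi^c$, and we store $f\,dt\in\Omega$ as $f$. To evaluate $\Psi$ we use the following result of Kedlaya and Umans \cite[Sections 4 and 7.2]{KU11}. A polynomial in $r$ variables of partial degrees less than $E'$, over a finite field $\F$, can be evaluated at $Q$ points at cost $\Oe((E'^{\,r}+Q)\log|\F|)$. The transposed linear map has the same cost.

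\begin{lemma}\label{lem:ku}
Let $z_1,\dots,z_r\in\F[S^{\pm1},T^{\pm1}]$ have exponents of absolute value $O(M)$ in $S$ and $O(M')$ in $T$, with $M,M'\ge1$. Consider the polynomials $G\in\F[S^{\pm1}][Y]$ with exponents of absolute value $O(M)$ in $S$ and partial degrees $O(E')$ in $Y$. The map $G\mapsto G(z_1,\dots,z_r)$ and its transpose cost
\[ \Oe\big(ME'(E'^{\,r}+M'E')\log|\F|\big). \]
\end{lemma}

\begin{proof}
Use a grid of $O(ME')\times O(M'E')$ nonzero values of $(S,T)$, taken in an extension of logarithmic degree. For each value of $S$, perform one multipoint evaluation in $r$ variables, and then interpolate. The remaining steps are univariate evaluations and interpolations, whose transposes are softly linear too. \qed
\end{proof}

\begin{proposition}\label{prop:psi}
If $\deg x\le N$, then $\Psi(x)\bmod\pi^M$ can be computed at cost $\Oe((N+M+g)\log q)$.
\end{proposition}

\begin{proof}
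Suppose first that $\xi$ is known to precision $O(N+M+c)$. Write each $\xi_j$ as a polynomial of degree less than $e$ in $\pi$, with coefficients in $\kappa[t^{\pm1}]$. The exponents of $t$ are $O((N+M)/e+E)$ in absolute value. So Lemma~\ref{lem:ku}, with $(S,T)=(t,\pi)$, evaluates $[G_x]$ at $\xi$ within the stated bound. It remains to find $[G_x]$.

By \eqref{eq:trace}, the coefficients of the series $\Tr(x\xi^a)$ are obtained from the constant terms of the $x\,t^i\xi^a$. We need them for $|i|=O(N/e+E)$ and for multi-indices $a$ with entries $O(E)$. They are all given by one application of the transposed map of Lemma~\ref{lem:ku}.

Now $G_x$ is the constant term in $Z$ of $\Delta(Y,Z)\sum_a\Tr(x\xi^a)Z^{-a}$. Expand $\Delta$ as a sum of $r!$ products. In each product, the factor from column $j$ involves only $t$, $Y_1,\dots,Y_j$ and $Z_j,\dots,Z_r$. Multiply by these factors in the order $j=1,\dots,r$, taking the constant term in $Z_j$ after the $j$-th multiplication. Only $r+1$ variables besides $t$ are present at any time. This costs $\Ot((N/e+E)E^{r+1})$ operations in $k$.

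Finally, $\xi$ is precomputed modulo $\pi^{4c}$ and refined by Newton's iteration on $F_1=\dots=F_r=0$. The Taylor coefficients of the $F_i$ at $\xi$ and the entries of the inverse Jacobian matrix have degree less than $c$. So one step takes the precision from $M'$ to $2M'-2c$, using $O(1)$ calls to Lemma~\ref{lem:ku}. \qed
\end{proof}

We thus have two almost linear operations, which we use freely from now on.
\begin{itemize}
\item \emph{Extension.} An element $x\in B^\vee$ is recovered to any precision as $\Psi(x)/J$. Products and exact quotients are then computed on Laurent series.
\item \emph{Remainder.} For $x,a\in B$ with $a\ne0$, the element $x-a\Psi(x/(aJ))$ is congruent to $x$ modulo $a$ and has degree less than $\deg a+c$.
\end{itemize}

\section{Arithmetic of ideals}\label{sec:ideals}

\paragraph{Short lists of generators.}
Suppose that $I$ is generated by elements of degree at most $N$, one of which is $a\ne0$. At each of the at most $\delta N$ zeros $P$ of $a$, a random subset sum of the generators has valuation $v_P(I)$ with probability at least $1/2$. So $a$ and $O(\log(N+g))$ such sums generate $I$ with probability at least $1/2$. We call this \emph{thinning}.

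By Riemann--Roch, $I_{\le m}$ generates $I$ when $m\delta\ge\ell(I)+2g$. This justifies the sizes quoted in the introduction. It also shows that $\mathfrak D$ has size $O(g)$, since $\ell(\mathfrak D)=2g-2+(e+1)\delta$.

\begin{lemma}\label{lem:Y}
There is a set $\mathcal Y\subset B$ of $O(\log 2g)$ functions of degree $O(g)$ which separates the geometric points and the tangent vectors of $\operatorname{Spec}B$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:euler}, we have $B[1/J]=k[t,\xi][1/J]$. So $t,\xi$ can only fail at zeros of $J$, which leaves $g^{O(1)}$ conditions. The space $B_{\le2g+1}$ is very ample, so a random element of it meets each condition with probability at least $1/2$. \qed
\end{proof}

\begin{proposition}\label{prop:shape}
Let $a\in B$ have degree $0<\deg a\le N$. At cost $\Oe((N+g)\log q)$, one can find an extension $k'/k$ of degree $O(\log(N+g))$ and an isomorphism
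\[ k'[T]/(H)\simeq B'/(a),\qquad B'=B\otimes_kk' .\]
At the same cost, one can map any element of $B'$ of degree $O(N+c)$ to $k'[T]/(H)$, and lift any residue to an element of degree less than $\deg a+c$.
\end{proposition}

\begin{proof}
Let $\ell=\delta\deg a$. Choose $k'$ of degree prime to $\delta$ with $|k'|\ge2\ell^2$. Then $\infty$ remains a place over $k'$, and Section~\ref{sec:model} applies to $B'$.

Let $y$ be a random $k'$-linear combination of $\mathcal Y$. With probability at least $1/2$, it separates the geometric zeros of $a$ and $dy$ vanishes at none of them. In that case $y$ generates $B'/(a)$, and the linear form
\[ \lambda(b)=\sum_{P\ne\infty}\mathrm{Res}_P(b\,dy/a)=-\mathrm{Res}_\infty(b\,dy/a) \]
defines a nondegenerate pairing on $B'/(a)$. Residues include the trace to $k'$.

Let $E'=\lceil(2\ell)^{1/r}\rceil$. Using remainders, compute $z_j\equiv y^{E'^{\,j-1}}\bmod a$ of degree less than $N+c$, for $1\le j\le r$. Write exponents in base $E'$. For any polynomial $Q$ of degree less than $2\ell$, this gives $Q(y)\equiv G(z_1,\dots,z_r)$, where $G$ has the same coefficients as $Q$ and partial degrees less than $E'$. Lemma~\ref{lem:ku}, with $M=1$ and $M'=O(E'(N+c))$, computes $G(z)\in B'$. One remainder then gives the required lift. The transposed map computes $\lambda(by^i)$ for all $i<2\ell$.

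Compute the minimal polynomial $H$ of the sequence $\lambda(y^i)$. It has degree $\ell$ exactly when $y$ generates $B'/(a)$ and the pairing is nondegenerate; otherwise we start again. Write $\sum_i\lambda(by^i)T^{-i-1}=U_b/H$. Then $U_1$ is prime to $H$, and $b$ corresponds to $U_b/U_1\bmod H$. \qed
\end{proof}

\begin{corollary}\label{cor:ideals}
For ideals of size $N$, each of the following costs $\Oe((N+g)\log q)$.
\begin{enumerate}
\item Computing $\ell(I)$, or the product of two ideals. Sizes add up in a product.
\item Given a nonzero $a\in I_{\le N}$, computing generators of $aI^{-1}$ of degree less than $\deg a+c$.
\item Given polylogarithmically many $f_i\in B_{\le N}$ which generate $B$, computing $c_i\in B$ of degree $O(N+c)$ with $\sum c_if_i=1$.
\item Evaluating a $k$-linear map $\Phi_I$, defined on the series of degree at most $N$ modulo $\pi^c$, whose kernel is $I_{\le N}$.
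\end{enumerate}
\end{corollary}

\begin{proof}
The case of a constant generator is trivial for items 1 to 3. Otherwise, apply Proposition~\ref{prop:shape} to a nonzero $a\in I$. Let $H_1$ be the gcd of $H$ and the images of the generators of $I$. Then $B'/IB'\simeq k'[T]/(H_1)$, so $\ell(I)=\deg H_1$. This certifies thinning, and item 1 follows.

The ideal $aI^{-1}/(a)$ is the annihilator of $I/(a)$. So $aI^{-1}$ is generated by $a$ and by the coordinates, in a $k$-basis of $k'$, of a lift of $H/H_1$. This gives item 2.

For item 3, take $a=f_1\ne0$ and solve $\sum_{i>1}c_if_i=1$ in $k'[T]/(H)$. Lift the $c_i$ and obtain $c_1$ by exact division. Then apply a $k$-linear projection $k'\to k$ which fixes $1$.

For item 4, Lemma~\ref{lem:euler} shows that we may take
\[ \Phi_I(x)=\big(\Psi(x)\bmod JI,\ \ \Psi(x)/J-x\bmod\pi^c\big). \]
The first component is computed by applying the above to the ideal $JI$. \qed
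\end{proof}

\section{Division by $p$}\label{sec:div}

We write $\Cl=\Cl_p\oplus\Cl'$, where $\Cl_p$ has order $p^\nu$ and $\Cl'$ has order prime to $p$. We fix a basis $\tau_1,\dots,\tau_\rho$ of $\Cl_p$, with $\tau_i$ of order $p^{\nu_i}$. Thus $\rho\le\nu=\sum\nu_i$, and the $\tau_i$ give a basis of $\Cl/p\Cl$. For $0\le j<\nu_i$, we fix an ideal $\tf_{ij}$ of size $3g$ in the class $p^j\tau_i$. If $p\nmid h$, these lists are empty.

\subsection{Logarithmic differentials}

Recall that the Cartier operator is given by $\Ca(\sum_{i<p}f_i^px^i\,dx)=f_{p-1}\,dx$, for any $x$ with $dx\ne0$. It is additive and preserves regularity at each place. It satisfies $\Ca(f^p\alpha)=f\,\Ca\alpha$. Moreover, $\Ca\alpha=\alpha$ if and only if $\alpha=du/u$ for some $u\in L^\times$ \cite{Ca57,Se58}. At infinity,
\begin{equation}\label{eq:cartier}
\Ca\Big(\sum_if_i\pi^i\,\frac{d\pi}\pi\Big)=\sum_if_{pi}^{1/p}\pi^i\,\frac{d\pi}\pi .
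\end{equation}
We set $\deg(f\,d\pi/\pi)=\deg f$, so that $\deg\Ca\alpha\le(\deg\alpha)/p$. By \eqref{eq:cartier} and extension, $\Ca$ is applied to elements of $\Omega$ in almost linear time.

We say that a differential $\alpha$ is \emph{adapted} to a fractional ideal $I$ if $\alpha-d\varpi/\varpi$ is regular at every place $P\ne\infty$, where $\varpi$ is a generator of $I$ at $P$. In that case $(\Ca-1)\alpha\in\Omega$.

\begin{lemma}\label{lem:log}
Let the $a_i$ generate $I$ and the $b_j$ generate $I^{-1}$, and let $c_{ij}\in B$ satisfy $\sum c_{ij}a_ib_j=1$.
\begin{enumerate}
\item The differential $\alpha=\sum c_{ij}b_j\,da_i$ is adapted to $I$.
\item If $\zeta\in\Omega$ satisfies $(1-\Ca)\zeta=(\Ca-1)\alpha$, then $\alpha+\zeta=du_0/u_0$ for some $u_0\in L^\times$, and $I=u_0\nn^p$ for some fractional ideal $\nn$.
\item The map $I\mapsto(\Ca-1)\alpha$ induces an injective homomorphism from $\Cl/p\Cl$ to $\Omega/(1-\Ca)\Omega$.
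\end{enumerate}
\end{lemma}

\begin{proof}
At $P$, write $a_i=\varpi a_i'$ and $b_j=b_j'/\varpi$. Then $\alpha=d\varpi/\varpi+\sum c_{ij}b'_j\,da'_i$, which proves item 1.

In item 2, the differential $\alpha+\zeta$ is fixed by $\Ca$, so it equals some $du_0/u_0$. Comparing residues gives $v_P(u_0)\equiv v_P(I)\bmod p$ for all $P\ne\infty$.

Two differentials adapted to $I$ differ by an element of $\Omega$, and adapted differentials add up when ideals are multiplied. Also $dx/x$ is adapted to $x\nn^p$. So the map of item 3 is a well-defined homomorphism. It is injective by item 2. \qed
\end{proof}

We next use a result of Eberly, Giesbrecht, Giorgi, Storjohann and Villard \cite[Sections 2--4]{EGGSV07}. Suppose that an invertible matrix of order $m$ over $\F_p$ can be applied to a vector at cost $\phi\ge m$. Then, after a polynomial-time precomputation, its inverse can be applied at cost $\Ot(\sqrt m\,\phi)$. Indeed, after preconditioning over an extension of logarithmic degree, they factor the inverse into two block Krylov matrices of length $\sqrt m$ and the inverse of a block Hankel matrix with blocks of order $\sqrt m$. By selecting a maximal invertible submatrix in advance, the same bound holds for consistent rectangular systems with at most $m$ rows and columns.

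\begin{lemma}\label{lem:solve}
Let $\beta=(\Ca-1)\alpha$ be as in Lemma~\ref{lem:log}, with $\deg\beta\le N$. One can compute the coordinates of $I$ in $\Cl/p\Cl$ and, if they vanish, some $\zeta\in\Omega$ with $(1-\Ca)\zeta=\beta$. The cost is $\Oe(N\log q+n^{3/2}+\nu n)$.
\end{lemma}

\begin{proof}
Let $\Omega_0=\{\zeta\in\Omega,\ \deg\zeta\le0\}$. For $j=O(\log(N+2))$, we have
\[ \beta=(1-\Ca)\sum_{i<j}\Ca^i\beta+\beta_0,\qquad\beta_0=\Ca^j\beta\in\Omega_0 .\]
Since $1-\Ca$ preserves positive degrees, $\Omega_0\cap(1-\Ca)\Omega=(1-\Ca)\Omega_0$. By Lemma~\ref{lem:log}, the coordinates of $I$ are therefore the values at $\beta_0$ of $\rho$ fixed $\F_p$-linear forms. If they vanish, it remains to solve $(1-\Ca)\zeta_0=\beta_0$ in $\Omega_0$.

Fix a nonzero $w\in\mathfrak D$ of degree $O(g)$, and let $W=wB^\vee\subset B$. Then $\Omega_0$ consists of the $x\,dt/w$ with $x\in W$ and $\deg x\le\deg w-e$. For a truncated series $x$ satisfying this degree bound, consider the equations
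\[ \Phi_W(x)=0,\qquad(1-\Ca)\big(\Psi(x)\,dt/(Jw)\big)=\beta_0 .\]
Given the first, the second is an equality in $\Omega_0$, so only $O(c)$ of its coefficients are needed. This is an $\F_p$-linear system of order $\Oe(n)$. Its matrix depends only on the curve and can be applied at cost $\Oe(n)$. The result quoted above solves it at cost $\Oe(n^{3/2})$. \qed
\end{proof}

\subsection{The division algorithm}

Let $\mathcal F$ be the set of maps
\[ \varphi:L_\infty\to L_\infty,\qquad\varphi(x)=w\,\Ca(x\,y^i\,dy)/dt, \]
where $y\in\mathcal Y$, $0\le i<p$, and $w$ runs over a fixed list of $O(\log 2g)$ generators of $\mathfrak D$ of degree $O(g)$. These maps preserve $L$ and $B$, and they satisfy
\begin{equation}\label{eq:phi}
\varphi(f^px)=f\varphi(x),\qquad\deg\varphi(x)\le(\deg x)/p+O(g).
\end{equation}

\begin{lemma}\label{lem:root}
If the $x_j$ generate $\nn^p$, then the $\varphi(x_j)$, $\varphi\in\mathcal F$, generate $\nn$.
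\end{lemma}

\begin{proof}
We work at a geometric point $P\ne\infty$. By \eqref{eq:phi}, we may assume that $\nn$ is trivial at $P$. Then all the $\varphi(x_j)$ are regular at $P$, and some $x_j$ is a unit.

Choose $y\in\mathcal Y$ such that $\varpi=y-y(P)$ is a uniformiser. The differential $\Ca(x_j\varpi^{p-1}d\varpi)$ does not vanish at $P$. It is a $\bar k$-linear combination of the $\Ca(x_jy^i\,dy)$ with $i<p$, so one of these does not vanish at $P$. If $w$ generates $\mathfrak D$ at $P$, the corresponding $\varphi(x_j)$ is a unit. \qed
\end{proof}

\medskip
\noindent\textbf{Algorithm} \texttt{Divide}$(I)$, for an ideal $I$ with generators $a_i$.
\begin{enumerate}
\item Take a nonzero generator $a$. Compute generators $ab_j$ of $aI^{-1}$ and a relation $\sum c_{ij}a_ib_j=1$.
\item Let $\alpha=\sum c_{ij}b_j\,da_i$. Compute the coordinates of $I$ in $\Cl/p\Cl$. If they are not all zero, return them. Otherwise solve $(1-\Ca)\zeta=(\Ca-1)\alpha$ in $\Omega$.
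\item Find $U\in L_\infty^\times$ with $dU/U=\alpha+\zeta$.
\item Choose a nonzero $z$ among the $\varphi(Ub_j)$, $\varphi\in\mathcal F$. Return $u=U/z^p$ and the ideal $I'$ generated by the $z\,\varphi(a_i/U)$, $\varphi\in\mathcal F$.
\end{enumerate}

\begin{theorem}\label{thm:div}
Let $I$ have size $N$. Algorithm \texttt{Divide} computes the coordinates of $I$ in $\Cl/p\Cl$. If they vanish, it returns an ideal $I'\subset B$ of size $N/p+O(c)$ and the first $M$ terms of a function $u\in L^\times$ such that $I=uI'^{\,p}$. The cost is
\[ \Oe\big((N+M)\log q+n^{3/2}+\nu n\big). \]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:log}, we have $\alpha+\zeta=du_0/u_0$ and $I=u_0\nn^p$. The algorithm does not know $u_0$. However, $u_0/U$ has zero differential, so $u_0=f^pU$ for some $f\in L_\infty^\times$. By \eqref{eq:phi},
\[ \varphi(a_i/U)=f\,\varphi(a_i/u_0),\qquad\varphi(Ub_j)=f^{-1}\varphi(u_0b_j). \]
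By Lemma~\ref{lem:root}, the $\varphi(a_i/u_0)$ generate $\nn$ and the $\varphi(u_0b_j)$ generate $\nn^{-1}$. So $z$ exists, and $z_0=fz$ is a nonzero element of $\nn^{-1}$. The unknown $f$ cancels in the output:
\[ I'=z_0\nn\subset B,\qquad u=u_0/z_0^p\in L^\times,\qquad I=uI'^{\,p}. \]
We have $\deg b_j<c$ by Corollary~\ref{cor:ideals}. The degree of $U$ cancels too, so \eqref{eq:phi} gives
\[ \deg\big(z\,\varphi(a_i/U)\big)\le(N+c)/p+O(g). \]

We turn to the cost. Steps 1 and 2 are covered by Corollary~\ref{cor:ideals} and Lemma~\ref{lem:solve}, since all degrees involved are $O(N+c)$.

For Step 3, the residue of $\alpha+\zeta=du_0/u_0$ at $\infty$, taken in $\kappa$, is the class of an integer $0\le j<p$. Start with $U=\pi^j$. Suppose that
\[ \alpha+\zeta-dU/U=\sum_{i\ge m}f_i\pi^i\,d\pi/\pi,\qquad m\ge1 .\]
This differential is fixed by $\Ca$. So if $p\mid i$ and $i<2m$, then $f_i=f_{i/p}^p=0$. Multiplying $U$ by $1+\sum f_i\pi^i/i$, summed over the $i\in[m,2m)$ prime to $p$, therefore doubles $m$. Thus $U$ is obtained in time softly linear in the precision.

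In Step 4, all series have degree $O(N+c)$. If some $\varphi(Ub_j)$ is nonzero, its product with a nonzero $\varphi'(a_i/U)$ is a nonzero element of $B$. So it has degree at least $-O(N+c)$. Hence precision $O(N+M+c)$ suffices throughout. We end by thinning the generators of $I'$. \qed
\end{proof}

\subsection{The $p$-part of the class group}

Division by $p$ is a bijection of $\Cl'$. If $\nu>0$, Algorithm \texttt{Divide} may leave $\Cl'$, and its output must be corrected.

\begin{corollary}\label{cor:div}
There is a bound $c_1=O(c+\nu g)$ with the following properties. Let $I$ have size $N$.
\begin{enumerate}
\item One can compute the $\Cl_p$-component of $I$ in the basis $(\tau_i)$, and an ideal of size $N+c_1$ representing its $\Cl'$-component.
\item If the class of $I$ lies in $\Cl'$, one can compute an ideal $I'$ of size $N/p+c_1$ with class in $\Cl'$, and the first $M$ terms of $u\in L^\times$ with $I=uI'^{\,p}$.
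\end{enumerate}
The cost is $(1+\nu)\,\Oe((N+M+\nu g)\log q+n^{3/2})$.
\end{corollary}

\begin{proof}
Multiply $I$ by the product $\prod_i\tf_{i0}^{n_i}$, with $0\le n_i<p$, which makes its class divisible by $p$, and then divide. Do this $\nu$ times in succession. Sizes remain $O(N+c+\nu g)$. We obtain integers $N_i$ such that
\[ [I]+\sum_iN_i\tau_i\in p^\nu\Cl=\Cl' .\]
So the $\Cl_p$-component of $I$ is $-\sum N_i\tau_i$. Let $n_{ij}$ be the base $p$ digits of $N_i\bmod p^{\nu_i}$. Then $I\prod\tf_{ij}^{n_{ij}}$ represents the $\Cl'$-component, and the correcting factor has size $O(\nu g)$. This proves item 1.

For item 2, apply Theorem~\ref{thm:div} and correct the result by item 1. The $\Cl_p$-component of that result is killed by $p$. So the correction involves only the ideals $\tf_{i,\nu_i-1}$. Their $p$-th powers have precomputed generators of degree $O(g)$, and we divide $u$ by the corresponding product of these generators. \qed
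\end{proof}

\section{Complexity and proofs of the main results}\label{sec:proofs}

We enlarge $c_1$ so that it is at least $c$ and bounds the size of every product $\prod\tf_{ij}^{n_{ij}}$ with $0\le n_{ij}<p$. Small ideals are those of size $c_0=4c_1$.

\paragraph{Cost of the precomputation.}
The Weil bounds show that a place $\infty$ as required exists and is found by random sampling in expected polynomial time. Integral bases \cite{PW24} and Hess's algorithm \cite{He02} give Riemann--Roch spaces and class group operations in polynomial time. Linear algebra then yields $t$, $\xi$, the $F_i$, the set $\mathcal Y$, the generators of $\mathfrak D$, and the data of Lemma~\ref{lem:solve}.

Since $p$ is fixed, the zeta function of the plane model is computed in polynomial time \cite{LW08}. Accounting for the places above singular points and at infinity gives that of $L$, and hence $h$. Given the zeta function, one can sample uniformly from $\Jac$ in expected polynomial time \cite{Br13}. Multiplying by $h/p^\nu$ gives uniform elements of $\Cl_p$.

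The map $\tf\mapsto du/u$, where $\tf^p=uB$, embeds the $p$-torsion of $\Cl$ in $\Omega_0$. So relations between $p$-torsion classes are found by linear algebra. The usual Pohlig--Hellman elimination then extracts the basis $(\tau_i)$ from random elements.

\paragraph{Proof of Theorem~\ref{thm:pip}.}
If $\delta\nmid\ell(I)$, or if the $\Cl_p$-component of $I$ is nonzero, then $I$ is not principal. Otherwise let $m=\ell(I)/\delta\le N$. The generators of $I$, if any, are exactly its elements of degree $m$.

Take the least $T$ with $p^T\ge N+c$. Starting from $I_0=I$, apply item 2 of Corollary~\ref{cor:div} $T$ times, with $M=N+c$. This gives $I_j=u_jI_{j+1}^p$, and so
\[ I=U\,I_T^{\,p^T},\qquad U=\prod_{j<T}u_j^{p^j} .\]
Let $x^*$ be the series of degree $m$ obtained by multiplying $U$ by a power of $\pi$. We know $x^*$ modulo $\pi^c$.

Suppose that $I$ is principal. The class of $I_T$ lies in $\Cl'$ and is killed by $p^T$, so $I_T=x_TB$ for some $x_T$. Then $x=Ux_T^{p^T}$ generates $I$. We do not know $x_T$, but in characteristic $p$ we have
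\[ x_T^{p^T}=\theta\,\pi^i\big(1+O(\pi^{p^T})\big) \]
for some $\theta\in\kappa^\times$ and some integer $i$. As $p^T-m\ge c$, it follows that $x\equiv\theta x^*\bmod\pi^c$.

Conversely, if $\Phi_I(\theta x^*)=0$ for some $\theta\ne0$, then $\theta x^*$ represents an element of $I$ of degree $m$. So it suffices to compute the kernel of the $k$-linear map $\theta\mapsto\Phi_I(\theta x^*)$ on $\kappa$. This takes $\delta$ evaluations of $\Phi_I$. The total cost is
\begin{equation}\label{eq:pip}
(1+\nu)\,\Oe\big((N+\nu g)\log q+n^{3/2}\big),
\end{equation}
which is within the stated bound. \qed

\paragraph{Proof of Theorem~\ref{thm:main}.}
By item 1 of Corollary~\ref{cor:div}, we split each $x_i$ into a $\Cl_p$-component, given by coordinates, and a component $x_i'\in\Cl'$, given by an ideal $I_i$ of size $5c_1$. Computations on coordinates are integer arithmetic, and any element of $\Cl_p$ can be converted back to an ideal of size $c_1$. It remains to treat $\Cl'$.

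For item 1, let $h'=|\Cl'|$ and $T=\lceil\log_ph'\rceil+\lceil\log_ps\rceil+T_0$, where $T_0$ is a large enough constant. Write
\[ m_ip^T\bmod h'=\sum_jm_{ij}p^j,\qquad 0\le m_{ij}<p .\]
Set $R_0=B$. For $0\le j<T$, obtain $R_{j+1}$ by applying item 2 of Corollary~\ref{cor:div} to $R_j\prod_iI_i^{m_{ij}}$, the product being computed with a balanced tree. In $\Cl'$ we get
\[ [R_T]=\sum_{i,j}m_{ij}\,p^{j-T}x_i'=\sum_im_ix_i' .\]
All the $R_j$ have size $O(sc_1)$. The last $\lceil\log_ps\rceil+T_0$ digits vanish, so $R_T$ has size $3c_1$. Restoring the $\Cl_p$-component gives a small ideal. There are $O(n+\log s)$ steps, each of cost $(1+\nu)^2\,\Oe(sn+n^{3/2})$.

For item 2, we maintain a counter $\sigma$ and, for each register, a small ideal in the class $p^{-\sigma}x_i'$. We initialise by dividing each $I_i$ twice, so that $\sigma=2$. An instruction is carried out by a product, preceded for a subtraction by item 2 of Corollary~\ref{cor:ideals}. The result has size at most $2c_0+c\le9c_1$. We then divide \emph{every} register twice and add $2$ to $\sigma$. Sizes become at most $9c_1/4+3c_1/2<c_0$, so the invariant is preserved.

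For a test, we compare the $\Cl_p$-components and check whether the difference of the two stored classes is principal. This is correct because $p^{-\sigma}$ is an automorphism of $\Cl'$. The cost is given by \eqref{eq:pip} with $N=O(c_0)$. To output a register, we multiply it by $p^\sigma\bmod h'$ as in item 1. \qed

\medskip
For Riemann--Roch spaces we also need a few ordinary reductions.

\begin{lemma}\label{lem:red}
Given $I$ of size $O(c)$, one can write $I=x\rr$, where $\rr\subset B$ has size $3g$ and $\ell(\rr)<g+\delta$, at cost $\Oe(n^\omega)$. Here $x$ is a quotient of elements of $B$ of degree $O(c)$.
\end{lemma}

\begin{proof}
Let $I^*=aI^{-1}$ for a nonzero generator $a$. By Riemann--Roch, $I^*$ contains some $b\ne0$ of degree at most $\lceil(\ell(I^*)+g)/\delta\rceil$. We find it by dense linear algebra on the matrix of $\Phi_{I^*}$. Then $\rr=(b/a)I$ is integral, and $\ell(\rr)=\delta\deg b-\ell(I^*)<g+\delta$. We compute $\rr_{\le3g}$ in the same way and thin its basis. \qed
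\end{proof}

\paragraph{Proof of Theorem~\ref{thm:rr}.}
Let $a$ be a nonzero generator of $I_1$ and put $R_0=I_2\cdot aI_1^{-1}$. Then
\[ \mathcal L(D)=\{f\in a^{-1}R_0,\ \deg f\le m\}. \]
Given $R_j$, compute an ideal $\mathfrak e_j$ of size $3g$ such that the class of $R_j\mathfrak e_j$ is divisible by $p$. This takes $O(\rho)$ calls to Lemma~\ref{lem:red}. Theorem~\ref{thm:div} then gives $R_j\mathfrak e_j=u_jR_{j+1}^p$. After $T=O(\log(N+g))$ steps, $R_T$ has size $O(c)$, and Lemma~\ref{lem:red} gives $R_T=x_T\rr_T$.

Going back, for $j=T-1,\dots,0$, we use Corollary~\ref{cor:ideals} and Lemma~\ref{lem:red} to write $\rr_{j+1}^p\mathfrak e_j^{-1}=w_j\rr_j$. Then $R_j=x_j\rr_j$ with $x_j=u_jx_{j+1}^pw_j$. We keep $O(N+c)$ terms of each of these series.

For a nonzero generator $b$ of $\rr_0$, this determines $x_0b\in B$. It thus gives $z=x_0/a$ as the quotient $(x_0b)/(ab)$, and
\[ \mathcal L(D)=z\cdot(\rr_0)_{\le m-\deg z}. \]
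Finally, compute a basis $(b_i)$ of $(\rr_0)_{\le3g+e}$ whose leading terms are $k$-independent. By Riemann--Roch, every leading term of degree greater than $3g$ occurs in $\rr_0$. So the $b_i$ of degree in $(3g,3g+e]$, multiplied by powers of $t$, account for all higher degrees. Keeping the elements of degree at most $m-\deg z$ gives the required basis. \qed

\paragraph{Proof of Corollary~\ref{cor:max}.}
Write $q=p^{2a}$ and take for $\infty$ a rational place. Then $\Cl=\Jac$ is killed by $p^a+1$ \cite{RS94}. So $\nu=0$, and multiplication by $q$ is the identity of $\Cl$. The space $\Omega_0$ consists of the regular differentials, on which $\Ca^a=0$ \cite{GT08}.

In Lemma~\ref{lem:solve} we may therefore take $\zeta_0=\sum_{i<a}\Ca^i\beta_0$. A division of an ideal of size $O(c)$ then costs $\Oe(g\log^2q)$. Applying $2a$ divisions to a product or an inverse of small ideals returns a small ideal in the same class. The equality test is that of Theorem~\ref{thm:pip}, with these cheaper divisions. For Hermitian curves, $g=(q-\sqrt q)/2$. \qed

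\section{An illustrative example}\label{sec:ex}

We run Algorithm \texttt{Divide} on $B=\F_2[x,y]/(y^2+y+x^3+x)$, which has class number $5$. The example only illustrates the algebra of Section~\ref{sec:div}. Here $dx$ generates $\Omega$ and $dy=(x^2+1)\,dx$. So for $\mathcal F$ we may take the two maps $f\mapsto\varphi(f)$ and $f\mapsto\varphi(xf)$, where
\[ \varphi(f)=\Ca(f\,dx)/dx=(df/dx)^{1/2}. \]

\paragraph{The logarithmic differential.}
Let $I=(x,y)$ be the ideal of the point $(0,0)$. Its inverse is generated by $b_1=(y+1)/x$ and $b_2=1$, and $xb_1+yb_2=1$. Hence
\[ \alpha=b_1\,dx+dy=dy/y+dy,\qquad\beta=(\Ca-1)\alpha=dy .\]
Since $\Ca\beta=0$, we take $\zeta=\beta$. Then $\alpha+\zeta=dy/y$, and $U=y$ is a solution in Step 3.

\paragraph{The quotient.}
We take $z=\varphi(Ub_2)=x+1$. Applying the two maps to $x/U$ and $y/U$ gives
\[ \varphi(x/y)=1,\quad\varphi(x^2/y)=x(x+1)/y,\quad\varphi(1)=0,\quad\varphi(x)=1 .\]
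Multiplying by $z$, we get $I'=(x+1,y+1)$ and $u=y/(x+1)^2$. Indeed $\dv u=(0,0)-2\,(1,1)+\infty$, so that $I=uI'^{\,2}$.

\end{document}
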